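\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{On factorization and stability of spanning tree degree enumerators\\ of graphs and simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the irreducible factors of the spanning tree degree enumerator of every connected graph: they are given by the split decomposition. We also prove that the enumerator of a simplicial complex of any dimension is real stable if and only if it is a product of linear forms.
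\end{abstract}

\section{Introduction}

Write $\HH$ for the set of complex numbers with positive imaginary part. A real polynomial in $x_1,\dots,x_n$ is \emph{real stable} if it has no zeros in $\HH^n$. The simplest examples are non-zero constant multiples of products of non-zero linear forms with non-negative coefficients. We call these \emph{totally reducible}. There are many other examples, such as the irreducible polynomial $x_1x_2+x_2x_3+x_3x_1$. We need the following standard facts; see~\cite{Wagner} for background.

\begin{proposition}\label{pr:basic}
Let $f(x_1,\dots,x_n)$ be homogeneous and real stable.
\begin{itemize}
\item[(i)] The non-zero coefficients of $f$ have the same sign~\cite{COSW}. Every real factor of $f$ is real stable, and so are the coefficients of the highest and of the lowest power of any variable.
\item[(ii)] The exponent vectors of $f$ are the bases of a polymatroid~\cite{COSW,Branden}. Hence~\cite{Edmonds}, for every ordering $v_1,\dots,v_n$ of the indices, one of these vectors $\alpha$ maximizes all the sums $\alpha_{v_1}+\dots+\alpha_{v_k}$ at once.
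\item[(iii)] If $f(1,0,\dots,0)\neq0$, $\lambda\in\R$, and $f(t-\lambda,1,0,\dots,0)$ has no root $t>0$, then $f(x_1-\lambda x_2,x_2,\dots,x_n)$ is real stable. This is a special case of G\aa rding's theorem on hyperbolicity cones~\cite{Garding}.
\end{itemize}
\end{proposition}

Now let $G$ be a connected simple graph on $V=\{1,\dots,n\}$ with non-zero complex edge weights $w$, and let $A$ be its weighted adjacency matrix. The \emph{spanning tree degree enumerator} of $G$ is
\[
P_G(x)=\sum_{T}\prod_{e\in T}w(e)\prod_{v\in V}x_v^{\deg_T(v)-1},
\]
where $T$ runs over the spanning trees. Put $x(S)=\sum_{v\in S}x_v$ and $x^S=\prod_{v\in S}x_v$. For $w\equiv1$, Cayley's formula~\cite{Cayley} reads $P_{K_n}=x(V)^{n-2}$, and there are similar products for threshold graphs~\cite{MR} and Ferrers graphs~\cite{EW}. Cherkashin, Petrov and Prozorov~\cite{CPP} showed that for $w\equiv1$ three properties coincide: $P_G$ is real stable, $P_G$ is totally reducible, and $G$ is distance-hereditary. The weighted version is in~\cite{CPw}.

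Non-linear factors occur as well. A partition $V=V_1\sqcup V_2$ with $|V_1|,|V_2|\geq2$ is a \emph{split} if the block $A[V_1,V_2]$ has rank one, say $A[V_1,V_2]=\alpha\beta^{\mathsf T}$. Let $G_1$ be $G[V_1]$ with one new vertex, joined to each $u$ with $\alpha_u\ne0$ by an edge of weight $\alpha_u$. Define $G_2$ in the same way from $V_2$ and $\beta$. Both graphs are connected, and
\begin{equation}\label{eq:split}
P_G=P_{G_1}\Bigl(x_{V_1},\sum_{v\in V_2}\beta_vx_v\Bigr)\cdot P_{G_2}\Bigl(x_{V_2},\sum_{u\in V_1}\alpha_ux_u\Bigr).
\end{equation}
A graph without splits is \emph{prime}. Cutting along splits as long as possible, as in Cunningham's decomposition~\cite{Cunningham}, produces the \emph{prime pieces} of $G$. Cherkashin and Prozorov~\cite{CP} proved~\eqref{eq:split} for $w\equiv1$ and asked what can be said about a graph whose enumerator factors.

\begin{problem}\label{prob:1}
What are the irreducible factors of $P_G$?
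\end{problem}

Our first theorem answers this for all graphs and all weights.

\begin{theorem}\label{th:irr}
Let $G$ be a connected weighted graph with $n\geq3$ vertices. Then $P_G$ is irreducible over $\C$ if and only if $G$ is prime. In general, the irreducible factors of $P_G$ are the enumerators of the prime pieces of $G$, evaluated at the linear forms obtained by iterating~\eqref{eq:split}.
\end{theorem}

Next let $\Delta$ be a simplicial complex of dimension $d\geq1$ on $V$, let $\cF$ be the set of its $d$-faces, and let $w\colon\cF\to\R_{>0}$. A set $T\subset\cF$ is a \emph{spanning tree} if the boundaries of its elements form a basis of the real span of the boundaries of all $d$-faces. For $T\subset\cF$ let $t(T)$ be the order of the torsion subgroup of $H_{d-1}$ of the union of $T$ with the $(d-1)$-skeleton of $\Delta$. Following Kalai~\cite{Kalai}, put
\[
P_\Delta(x)=\sum_T t(T)^2\prod_{F\in T}w(F)\,x^F,
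\]
where $T$ runs over the spanning trees. For a connected graph this is $x^VP_G$. When $w\equiv1$, the polynomial $P_\Delta$ is known to be totally reducible for skeleta of simplices~\cite{Kalai} and for complete colorful~\cite{ADKLM}, shifted~\cite{DKM}, matroid~\cite{KL} and color-shifted~\cite{DKLM} complexes. So all of these are stable.

\begin{problem}\label{prob:2}
Can $P_\Delta$ be real stable without a product formula?
\end{problem}

For graphs the negative answer in~\cite{CPP,CPw} rests on a list of forbidden subgraphs. We show that the answer is negative in every dimension, with no classification involved.

\begin{theorem}\label{th:stable}
For every simplicial complex $\Delta$ with positive weights, $P_\Delta$ is real stable if and only if it is totally reducible. If $P_\Delta$ is real stable and $w\equiv1$, then there are integers $m_S\geq0$ such that
\begin{equation}\label{eq:product}
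P_\Delta=t(\cF)^2\prod_{\varnothing\neq S\subset V}x(S)^{m_S}.
\end{equation}
\end{theorem}

We now reduce both theorems to lemmas.

\paragraph{Prime graphs have irreducible enumerators.}
Lemma~\ref{lm:split} proves~\eqref{eq:split}. The linear forms substituted into one piece are non-zero and involve disjoint sets of variables, so the substitution preserves irreducibility. For $n=3$ the enumerator is linear. Thus Theorem~\ref{th:irr} reduces to a prime graph with $n\geq4$.

To an irreducible factor $f$ of $P_G$ we attach a non-zero matrix $M$ that agrees with $-A$ off the diagonal and has a kernel of dimension $k\geq2$, in such a way that $f^{k-1}$ divides $P_G$. The hypersurface $f=0$ turns out to be ruled by lines. Following its normal vector along one line, Lemmas~\ref{lm:separate} and~\ref{lm:normal} give $\deg f\geq n-k$. Hence $(k-1)(n-k)\leq\deg P_G=n-2$, that is,
\[
(k-2)(n-1-k)\leq0 .
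\]
If $k=n-1$, then $M$ has rank one, and every partition into two parts of size at least two is a split. So $k=2$ and $\deg f=\deg P_G$.

\medskip
The proof of Theorem~\ref{th:stable} has two parts. Let $\pi$ be an ordered partition of $V$, with blocks listed from top to bottom. A vector $\omega\in\R^V$ is \emph{adapted} to $\pi$ if it is constant on blocks, and its values on the blocks decrease and are linearly independent over $\mathbb Q$. The \emph{initial form} $\ini_\omega f$ is the sum of the terms $cx^\alpha$ of $f$ with the largest $\langle\omega,\alpha\rangle$. We call it \emph{ternary} if one block of $\pi$ has three elements and all other blocks are singletons.

\paragraph{Ternary initial forms of a stable enumerator are totally reducible.}
Lemmas~\ref{lm:order} and~\ref{lm:sphere} show that stability forces the top homology of $\Delta$ to be generated, in a strong sense, by joins of boundaries of simplices. From this, Lemmas~\ref{lm:layers} and~\ref{lm:ternary} compute the ternary initial forms.

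\paragraph{Ternary initial forms detect total reducibility.}
This part is a statement about arbitrary stable polynomials. It is an analogue of the theorem of Motzkin and Taussky~\cite{MT} that Hermitian matrices commute if the eigenvalues of their pencil are linear.

\begin{theorem}\label{th:MT}
A homogeneous real stable polynomial in $n\geq3$ variables is totally reducible if all its ternary initial forms are.
\end{theorem}

For $n=3$ there is nothing to prove. If $n\geq4$ and $f$ is not totally reducible, then by Lemma~\ref{lm:four} neither is the coefficient $g$ of the highest or of the lowest power of some $x_v$. By induction some $\ini_\omega g$ is ternary and not totally reducible, and we extend $\omega$ by a very large positive or negative $\omega_v$.

Binary real stable forms are totally reducible, so the two parts prove the first claim of Theorem~\ref{th:stable}. The second claim is Lemma~\ref{lm:unit}.

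\section{Lemmas for the proof of Theorem~\ref{th:irr}}

The polynomial $P_G$ is not zero. Indeed, for generic $\omega$ there is a unique spanning tree maximizing $\sum_v\omega_v\deg_T(v)$, so its monomial does not cancel.

For $x\in(\C^*)^n$ put
\[
M(x)=\Lambda(x)-A,\qquad \Lambda(x)=\diag\bigl((Ax)_v/x_v\bigr).
\]
This is the only matrix that agrees with $-A$ off the diagonal and annihilates $x$. The matrix $\diag(x)M(x)\diag(x)$ is the Laplacian with conductances $w(uv)x_ux_v$. So the matrix-tree theorem gives
\begin{equation}\label{eq:mtt}
\det M(x)_{\hat v}=x_v^2\,P_G(x)/x^V,
\end{equation}
where the subscript deletes row and column $v$. Since $M(x)$ is symmetric, $P_G(x)=0$ if and only if $\dim\ker M(x)\geq2$. If this kernel has dimension $k$, then $P_G$ vanishes at $x$ to order at least $k-1$.

\begin{lemma}[Splitting]\label{lm:split}
Identity~\eqref{eq:split} holds for every split.
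\end{lemma}
\begin{proof}
Take $x$ generic, and put $a=\sum\alpha_ux_u$ and $b=\sum\beta_vx_v$. Let $P_1,P_2$ be the two factors in~\eqref{eq:split}, and let $M_1,M_2$ be the diagonal blocks of $M(x)$. The analogous matrices for $G_1$ and $G_2$ at the points $(x_{V_1},b)$ and $(x_{V_2},a)$ are
\[
\begin{pmatrix}M_1&-\alpha\\-\alpha^{\mathsf T}&a/b\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}M_2&-\beta\\-\beta^{\mathsf T}&b/a\end{pmatrix}.
\]
Fix $v\in V_2$ and put $M'=M_2-\frac ab\beta\beta^{\mathsf T}$. Applied to these two matrices, \eqref{eq:mtt} gives
\[
\det M_1=\frac{bP_1}{x^{V_1}},\qquad \frac ba\det M'_{\hat v}=\frac{x_v^2P_2}{a\,x^{V_2}}.
\]
From $M_1x_{V_1}=b\alpha$ we get $\alpha^{\mathsf T}M_1^{-1}\alpha=a/b$. So $M'$ is the Schur complement of $M_1$ in $M(x)$, and
$\det M(x)_{\hat v}=\det M_1\det M'_{\hat v}=x_v^2P_1P_2/x^V$.
\end{proof}

In the rest of this section $G$ is prime and $n\geq4$. A cut vertex would give a split, so every graph $G-v$ is connected and
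\[
P_G|_{x_v=0}=P_{G-v}\cdot(Ax)_v\neq0 .
\]
Thus no variable divides $P_G$. Fix an irreducible factor $f$ of $P_G$ and put $X=\{f=0\}\subset\C^n$. Let $k\geq2$ be the least value of $\dim\ker M(x)$ on $X\cap(\C^*)^n$. Let $U$ be the set of points of $X\cap(\C^*)^n$ where this value is attained, $\nabla f\neq0$, and no other irreducible factor of $P_G$ vanishes. It is a dense Zariski open subset of $X$, invariant under scaling. The order of vanishing at a point of $U$ shows that $f^{k-1}$ divides $P_G$. The pairs $(x,y)$ with $x\in U$ and $y\in\ker M(x)$ form a vector bundle $\cK$ of rank $k$ over $U$.

\begin{lemma}[Separation]\label{lm:separate}
There is $(x,y)\in\cK$ for which the $n$ ratios $y_v/x_v$ are distinct.
\end{lemma}
\begin{proof}
Call $u$ and $v$ equivalent if $y_u/x_u=y_v/x_v$ everywhere on $\cK$. As $\cK$ is irreducible, it suffices to show that all classes are singletons. Suppose that $C$ is a class with $|C|\geq2$. Since $k\geq2$, we have $C\ne V$. Let $s=\rank A[C,V\setminus C]$.

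For $x\in U$, the vectors of $\ker M(x)$ that vanish on $C$ form a complement $W_x$ to $\C x$. Consider
\[
I=\{(x,y)\colon x\in U,\ y\in W_x,\ y_v\neq0\text{ for all }v\notin C\}.
\]
This set is non-empty because $C$ is a whole class. So $\dim I=(n-1)+(k-1)$.

We estimate $\dim I$ by projecting to $y$. The rows of $M(x)y=0$ indexed by $C$ say that $A[C,V\setminus C]\,y_{V\setminus C}=0$. So $y$ lies in a fixed linear space of dimension $n-|C|-s$. Given $y$, the rows of $M(x)$ indexed by $v\notin C$ are determined, since $\Lambda_{vv}=(Ay)_v/y_v$. By symmetry, the linear relations among these rows are exactly the vectors of $W_x$. Hence the rows have rank $n-|C|-(k-1)$. They annihilate $x$, so the fibre over $y$ has dimension at most $|C|+k-1$. Therefore
\[
n+k-2\leq(n-|C|-s)+(|C|+k-1),
\]
and $s\leq1$. As $G$ is connected and prime, $V\setminus C$ is a single vertex $v$. But then $A[C,\{v\}]y_v=0$ with $y_v\neq0$, so $v$ is isolated, a contradiction.
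\end{proof}

\begin{lemma}[Normals along a line]\label{lm:normal}
We have $\deg f\geq n-k$.
\end{lemma}
\begin{proof}
Take $(x,y)$ from Lemma~\ref{lm:separate}, and put $g_v=y_v/x_v$, $M=M(x)$ and $p(c)=y-cx$. If $c$ is none of the $g_v$, then $p(c)$ has no zero coordinates and $Mp(c)=0$. Thus $M(p(c))=M$ and $P_G(p(c))=0$. So some irreducible factor of $P_G$ vanishes on the plane spanned by $x$ and $y$. Since $x\in U$, this factor is $f$, and $p(c)\in U$ for all but finitely many $c$.

Let $p=p(c)\in U$, and let $\xi$ be tangent to $X$ at $p$. The vector $x\in\ker M(p)$ extends to a local holomorphic section of $\cK$. Differentiate the kernel equation along $\xi$ and multiply it on the left by $x^{\mathsf T}$. This gives $\sum_vx_v^2\,\partial_\xi\Lambda_{vv}=0$. The definition of $\Lambda$ yields $\partial_\xi\Lambda_{vv}=-(M\xi)_v/p_v$. Hence, with $M_v$ denoting the $v$-th column of $M$, the vector
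\[
N(c)=\sum_v\frac{x_v^2}{p_v}\,M_v=\sum_v\frac{x_v}{g_v-c}\,M_v
\]
satisfies $N(c)^{\mathsf T}\xi=0$ for all tangent $\xi$. So $N(c)$ is a multiple of $\nabla f(p(c))$.

The functions $1/(g_v-c)$ are linearly independent. Therefore the vectors $N(c)$ span the column space of $M$, which has dimension $n-k$. On the other hand, $\nabla f(p(c))$ is a polynomial in $c$ of degree less than $\deg f$, so its values span a space of dimension at most $\deg f$.
\end{proof}

\section{Lemmas for the first part of the proof of Theorem~\ref{th:stable}}

Put $r=d+1$. We identify chains with elements of $\bigwedge^r\R^V$, and write $e_F$ for the basis vector of a set $F$. Let $Z$ be the space of $d$-cycles of $\Delta$.

Let $\omega$ be adapted to $\pi$, and call $\omega(F)=\sum_{v\in F}\omega_v$ the \emph{height} of $F$. A \emph{cell} is the family of all $r$-subsets of $V$ of a given height. Equivalently, its members have prescribed sizes of intersection with the blocks. The \emph{layer} $Z_\cC$ of a cell $\cC$ consists of the restrictions to $\cC$ of the cycles that vanish on all lower sets. This is the usual initial degeneration of a linear space. If $\omega$ is perturbed slightly, then the cells are subdivided, and the new layers are obtained from the old ones by the same rule.

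If $\pi$ is a linear order, then each cell has one member. In this case a face is \emph{leading} if its layer is non-zero, that is, if it is the lowest face of some cycle. By the greedy algorithm, the non-leading faces form the unique spanning tree of maximal total height.

For a space $Y$ of chains with Pl\"ucker coordinates $p_I$, put
\[
D(Y)=\sum_Ip_I^2\prod_{F\in I}\bigl(w(F)x^F\bigr)^{-1}.
\]
This is defined up to a positive constant, and $D(0)=1$.

\begin{lemma}[Layers]\label{lm:layers}
Compute the coordinates $p_I$ of $Z$ from a basis of the lattice of integer cycles. Then $t(T)=t(\cF)|p_{\cF\setminus T}|$ for every spanning tree $T$. Moreover, $\ini_\omega P_\Delta$ equals $\prod_\cC D(Z_\cC)$ up to a monomial factor and a positive constant.
\end{lemma}
\begin{proof}
A set $T$ is a spanning tree exactly when $p_{\cF\setminus T}\neq0$. In that case
\[
t(T)/t(\cF)=[\partial\Z^\cF:\partial\Z^T]=[\Z^\cF:\Z^T+(Z\cap\Z^\cF)]=|p_{\cF\setminus T}|.
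\]
So $P_\Delta$ is a monomial times $D(Z)$, and $\ini_\omega P_\Delta$ collects the sets $I$ of least total height with $p_I\neq0$.

Lift bases of the layers to a basis of $Z$. Its matrix is in block echelon form. If $p_I\ne0$, then for each $j$ the number of elements of $I$ in the $j$ lowest cells is at most the total dimension of their layers. The least height occurs when equality holds for all $j$, and then $p_I$ is the product of the corresponding minors of the blocks.
\end{proof}

In the rest of this section $P_\Delta$ is real stable.

\begin{lemma}\label{lm:order}
If $\omega$ is adapted to a linear order, then the set of leading faces depends only on that order.
\end{lemma}
\begin{proof}
The total height of a spanning tree is the scalar product of $\omega$ with its degree vector. By Proposition~\ref{pr:basic}(ii) and summation by parts, the same degree vector is the unique optimal one for all $\omega$ adapted to the order. So the highest tree for one such $\omega$ is also the highest tree for any other.
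\end{proof}

Let $B_1,\dots,B_m\subset V$ be disjoint sets of size at least two with $\sum(|B_i|-1)=r$. Their \emph{sphere} is the join of the boundaries of the simplices $B_i$. Its facets omit one vertex from each $B_i$, and it carries the cycle $\partial e_{B_1}\wedge\dots\wedge\partial e_{B_m}$. Given a linear order, the \emph{bottom facet} omits the top vertex of each $B_i$. For graphs the spheres are triangles and quadrilaterals. For color-shifted complexes, homology bases of such spheres appear in~\cite{BN}.

\begin{lemma}[Spheres]\label{lm:sphere}
For every linear order, every leading face $F$ is the bottom facet of a sphere contained in $\Delta$.
\end{lemma}
\begin{proof}
We consider ordered partitions $\pi$ in which some singleton blocks are marked as \emph{free}. Let $\cC(\pi)$ be the family of sets that contain all free vertices and omit exactly one vertex from each non-free block. Call $\pi$ \emph{good} if these sets have size $r$ and the layer of the cell $\cC(\pi)$ is spanned by a vector with no zero coordinates. Equivalently, for every linear order refining $\pi$, the lowest member of $\cC(\pi)$ is its only leading member. By Lemma~\ref{lm:order}, this does not depend on the choice of the adapted vector.

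The given linear order, with the vertices of $F$ free, is good. Suppose that $\pi$ is good and $s$ is its highest free vertex. Then $\{s\}$ is not the top block. Otherwise a face containing $s$ would be leading for a vector with arbitrarily large $\omega_s$. All faces of the corresponding cycle would then contain $s$, which is impossible for a non-zero cycle. Let $B$ be the block directly above $s$. We claim that \emph{either exchanging $\{s\}$ with $B$, or merging them into one non-free block, gives a good partition}.

Let $\pi'$ be the merged partition, let $\omega$ be adapted to it, and let $Y$ be the layer of $\cC(\pi')$. We have $\cC(\pi')=\cC\sqcup\cC'$, where $\cC=\cC(\pi)$ and the members of $\cC'$ omit $s$. Decreasing $\omega_s$ slightly returns us to $\pi$ and puts $\cC$ below $\cC'$. As $\pi$ is good,
\[
Y=K\oplus\R z,
\]
where $K$ is the space of vectors of $Y$ that vanish on $\cC$, and $z$ vanishes nowhere on $\cC$. If we increase $\omega_s$ slightly instead, we get the exchanged partition, and the layer of $\cC$ becomes $Y\cap\R^\cC$. If this space is non-zero, then it is spanned by the restriction of $z$, and the exchanged partition is good.

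Suppose that $Y\cap\R^\cC=0$. Then no member of $\cC$ is leading for any linear order refining the exchanged partition. Take any $F'\in\cC'$. Choose such an order in which the vertices omitted by $F'$ are on top in the non-free blocks of $\pi'$. Let $b$ be the top vertex of $B$, and put $F''=(F'\setminus\{b\})\cup\{s\}\in\cC$. Realize this order by a small perturbation of $\omega$ in which $\omega_s-\omega_b$ is much smaller than all other gaps. Then $F'$ is the lowest member of $\cC(\pi')$, and $F''$ is the second lowest. By Lemma~\ref{lm:order}, $F''$ is still not leading. So every vector of $Y$ that vanishes at $F'$ also vanishes at $F''$. No vector of $z+K$ vanishes at $F''$, hence none vanishes at $F'$. Thus $z_{F'}\neq0$, and all of $K$ vanishes at $F'$. Since $F'$ was arbitrary, $K=0$ and $\pi'$ is good. This proves the claim.

Repeating this step, we reach a good partition without free vertices. Its cell is the set of facets of a sphere, and they lie in $\Delta$ because the layer has no zero coordinates. Each block contains exactly one vertex outside $F$. Since the vertices of $F$ only moved upwards, this vertex is the top of its block in the original order. So $F$ is the bottom facet.
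\end{proof}

\begin{lemma}\label{lm:ternary}
Every ternary initial form of $P_\Delta$ is totally reducible.
\end{lemma}
\begin{proof}
Let $\Theta$ be the block of size three. A cell consists of the sets $\sigma\cup S$, where $\sigma\subset V\setminus\Theta$ is fixed and $S$ runs over the $k$-subsets of $\Theta$. Let $Y$ be its layer. By Lemma~\ref{lm:layers} it suffices to show that $D(Y)$ is a Laurent monomial, or such a monomial times a linear form with non-negative coefficients.

Only the cases $k,\dim Y\in\{1,2\}$ need attention. Up to a common monomial and positive constants, the three quantities $(w(F)x^F)^{-1}$ are $1/x_i$ for $k=1$, and $x_i$ for $k=2$, where $i\in\Theta$. So $D(Y)$ has the required form unless $k=\dim Y$ and all three Pl\"ucker coordinates of $Y$ are non-zero. Assume that this happens.

Refine the partition by ordering $\Theta$ as $a<b<c$. Let $F$ be a leading member of the cell, and take its sphere from Lemma~\ref{lm:sphere}. The other facets of this sphere arise from $F$ by replacing some vertices with the tops of their sets $B_i$. None of them lies in a lower cell, and they lie in the cell of $F$ only if all replacements are inside $\Theta$. So the restriction $y$ of the cycle of the sphere to our cell is a non-zero vector of $Y$.

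If $k=1$, take $F=\sigma\cup\{a\}$. Then $y$ has at most two non-zero coordinates, a contradiction.

If $k=2$, the two lowest members of the cell are leading, and we take $F=\sigma\cup\{a,c\}$. The only possible replacement inside $\Theta$ is $a\mapsto b$. It does occur, because no vector of $Y$ has exactly one non-zero coordinate. Hence $y=\pm(e_a-e_b)\wedge e_c\wedge e_\sigma$. Using other orders on $\Theta$, we see that $Y$ contains the products of $e_\sigma$ with
\[
(e_a-e_b)\wedge e_c,\qquad(e_b-e_c)\wedge e_a,\qquad(e_c-e_a)\wedge e_b .
\]
Up to sign, these are the three pairwise sums of $e_a\wedge e_b$, $e_b\wedge e_c$ and $e_c\wedge e_a$. They are linearly independent, which contradicts $\dim Y=2$.
\end{proof}

\begin{lemma}[Unit weights]\label{lm:unit}
If $w\equiv1$ and $P_\Delta$ is totally reducible, then it has the form~\eqref{eq:product}.
\end{lemma}
\begin{proof}
Let $\sum a_vx_v$ be a factor with $a_i,a_j>0$. Take a partition with top block $\{i,j\}$ and all other blocks singletons. Then $a_ix_i+a_jx_j$ divides the initial form of $P_\Delta$. Each cell has at most two members, so $D(Y)$ is a Laurent monomial unless the layer $Y$ is a line with two non-zero coordinates. As in the previous proof, such a line is spanned by $(e_i-e_j)\wedge e_\sigma$, and $D(Y)$ is a monomial times $x_i+x_j$. Therefore $a_i=a_j$.

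It remains to find the constant. Fix a linear order, and let $L$ be the set of leading faces. By Lemma~\ref{lm:layers} the constant is $t(\cF)^2p_L^2$. The cycles from Lemma~\ref{lm:sphere} are integral, and on the columns $L$ they form a triangular matrix with diagonal entries $\pm1$. Its determinant is an integer multiple of $p_L$, so $p_L=\pm1$.
\end{proof}

\section{Lemmas for the second part of the proof of Theorem~\ref{th:stable}}

\begin{lemma}\label{lm:pick}
Let $f=\sum_{k=0}^mf_k(x)y^k$ be homogeneous and real stable, with $m\geq1$. Let $e\neq0$ be a vector with non-negative entries and $f_m(e)\neq0$. Put $\rho=f_{m-1}/f_m$, and write its Taylor expansion as
\[
\rho(e+u)=\rho(e)+b(u)-q(u)+O(|u|^3),
\]
with $b$ linear and $q$ quadratic.
\begin{itemize}
\item[(a)] For every real $x$ there are finitely many real numbers $z_j$ and $r_j\geq0$ such that
\[
\rho(x+ze)=\rho(e)z+b(x)-\sum_j\frac{r_j}{z-z_j},\qquad\sum_jr_j=q(x).
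\]
\item[(b)] If $\rho$ is linear, then $f_m$ divides $f$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $f/f_m=\prod_{k=1}^m(y+t_k)$, so that $\rho=\sum t_k$. Stability gives $\Im t_k\geq0$ when all entries of $x$ lie in $\HH$. For real $x$, the polynomial $f_m(x+ze)$ in $z$ is non-zero, and it has only real roots by Proposition~\ref{pr:basic}(i) and Hurwitz's theorem. By continuity, $\Im t_k\geq0$ at $x+ze$ for all $z\in\HH$.

Thus $\rho(x+ze)$ is a real rational function of $z$ with non-negative imaginary part on $\HH$. Such a function has only simple real poles, with negative residues. Comparison with $\rho(x+ze)=z\rho(e+x/z)$ at $z=\infty$ gives~(a).

Now let $\rho$ be linear. Suppose that some $f_k/f_m$ has a pole $z_0$ on the line $x+ze$; then $z_0$ is real. One of the roots has a Puiseux expansion beginning with $c(z-z_0)^{-\gamma}$, where $c\ne0$ and $\gamma>0$. Its imaginary part is unbounded near $z_0$ in $\HH$, which contradicts $0\leq\Im t_k\leq\Im\rho$. So $f_m$ divides each $f_k$ on every real line parallel to $e$. Choose $e$ as a coordinate direction. Then $f_m$ has a constant leading coefficient in that coordinate, and the remainders of the divisions vanish identically.
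\end{proof}

\begin{lemma}\label{lm:four}
Let $f$ be homogeneous and real stable in $n\geq4$ variables. Suppose that for every $v$ the coefficients of the highest and of the lowest power of $x_v$ are totally reducible. Then $f$ is totally reducible.
\end{lemma}
\begin{proof}
The hypothesis passes to factors. So assume that $f$ is irreducible over $\R$ of degree $N\geq2$. Then every restriction $f|_{x_v=0}$ is non-zero and totally reducible. In particular, $f$ depends on all variables.

\emph{Step 1: $f$ contains the monomial $x_v^N$ for every $v$.} Apply Lemma~\ref{lm:pick} with $y=x_v$ and $e=(1,\dots,1)$, and suppose that $m<N$. Write $f_m$ as a constant times a product of powers of distinct linear forms $\ell_j$ with non-negative coefficients and $\ell_j(e)=1$. For real $x$ with distinct values $\ell_j(x)$ we get
\[
\rho(x+ze)=\rho(e)z+b(x)-\sum_j\frac{r_j(x)}{z+\ell_j(x)},\qquad0\leq r_j(x)\leq q(x).
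\]
Each $r_j$ is a homogeneous rational function of degree two, whose denominator is a product of differences $\ell_i-\ell_j$. The bounds exclude poles on these real hyperplanes. So $r_j$ is a positive semidefinite quadratic form, and $\rho=b-\sum_jr_j/\ell_j$.

Let $u\neq v$. Proposition~\ref{pr:basic}(ii), for an ordering that begins with $v$ and ends with $u$, shows that $x_u$ does not divide $f_m$. As $f|_{x_u=0}$ is a product of linear forms, $\rho$ is linear on the hyperplane $x_u=0$. The terms with a common pole on this hyperplane have residues of the same sign, so they cannot cancel. Hence $r_j$ vanishes on $\{x_u=\ell_j=0\}$ for all $j$ and $u$.

The hyperplane $\ell_j=0$ is spanned by vectors with at most two non-zero entries. Each of them has a zero entry, since $n-1\geq3$. The zeros of a semidefinite form are a linear space, so $r_j$ vanishes on $\ell_j=0$. Thus $\rho$ is linear, and $f_m$ divides $f$ by Lemma~\ref{lm:pick}(b). This contradicts irreducibility.

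\emph{Step 2.} By Step 1, $f(x_1,x_2,0,\dots,0)=c\prod_{k=1}^N(x_1+\lambda_kx_2)$ with $\lambda_k>0$. Put $\lambda=\min\lambda_k$ and
\[
g=f(x_1-\lambda x_2,x_2,\dots,x_n).
\]
This polynomial is irreducible, and it is real stable by Proposition~\ref{pr:basic}(iii). It contains $x_1^N$ but not $x_2^N$, so its degree $m$ in $x_2$ is less than $N$. Also $m\geq1$, since otherwise $g=f|_{x_2=0}$ would be reducible. Proposition~\ref{pr:basic}(ii), for an ordering that begins with $2,1$, shows that $g$ contains $x_2^mx_1^{N-m}$.

So Lemma~\ref{lm:pick} applies to $g$, with $y=x_2$ and with $e$ the unit vector of $x_1$. The restrictions of $g$ to $x_3=0$ and to $x_4=0$ are products of linear forms. Therefore $\rho$ is linear on both hyperplanes. They contain $e$, so $q$ vanishes on both. By Lemma~\ref{lm:pick}(a) the form $q$ is semidefinite, hence $q=0$ and $\rho=b$. By Lemma~\ref{lm:pick}(b), $g$ has a factor of degree $N-m$, a contradiction.
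\end{proof}

\section{Discussion}

\subsection{Byproduct results}

\paragraph{Stable factors.} By Theorems~\ref{th:irr} and~\ref{th:stable}, a graph with positive weights has a stable enumerator exactly when all its prime pieces have three vertices. For $w\equiv1$ these are the distance-hereditary graphs~\cite{HM}, so we recover the theorem of~\cite{CPP}. More is true: no non-linear irreducible factor of $P_G$ is stable. Indeed, setting suitable variables to zero in such a factor gives, up to rescaling of variables, the enumerator of a prime piece with at least four vertices.

\paragraph{Rooted forests.} Let $w\equiv1$, $n\geq2$, and let $L_x=\diag(Ax)-A\diag(x)$ be the vertex-weighted Laplacian. By~\eqref{eq:mtt}, the rooted forest enumerator $t^{-1}\det(tI+L_x)$ is the enumerator of the cone over $G$. The splits of the cone correspond to the sets $C\subset V$ with $2\leq|C|<n$ such that each vertex outside $C$ is adjacent to all of $C$ or to none of it. These are the non-trivial \emph{modules} of $G$. So the rooted forest enumerator is irreducible if and only if $G$ has no such module.

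\subsection{Combinatorial corollaries}

\paragraph{The only possible product formula.} For $w\equiv1$ and $B\subset V$ put
\[
R(B)=\sum_{k\geq1}\rank\{\partial e_F\colon F\in\cF,\ |F\cap B|\geq k\}.
\]
By the greedy algorithm, $R(B)$ is the degree of $P_\Delta$ in the variables indexed by $B$. If~\eqref{eq:product} holds, this degree is $\sum_{S\cap B\neq\varnothing}m_S$, and M\"obius inversion gives
\[
m_S=\sum_{B\subset S}(-1)^{|S\setminus B|+1}R(V\setminus B).
\]
Thus $P_\Delta$ is stable exactly when it equals this one explicit product. In that case $\sum_Tt(T)^2=t(\cF)^2\prod_S|S|^{m_S}$.

\paragraph{Homology.} If $P_\Delta$ is stable, then the spheres of Lemma~\ref{lm:sphere} form a basis of $H_d(\Delta;\Z)$, by the last argument in Lemma~\ref{lm:unit}. In particular, for $w\equiv1$ a triangulated closed connected orientable manifold has a stable enumerator only if it is a join of boundaries of simplices. Such a join is indeed stable, since its enumerator is a monomial times $\prod_ix(B_i)$.

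\subsection{Further questions}

\paragraph{Distance-hereditary complexes.} Lemma~\ref{lm:sphere} gives a necessary combinatorial condition for stability. It is not sufficient for arbitrary weights, because $K_4$ with generic positive weights is prime. We have not proved that it is sufficient for unit weights, so for $d\geq2$ a purely combinatorial description of the stable complexes is still missing.

\begin{problem}
Suppose that, for every $\omega$ adapted to a linear order, every leading face is the bottom facet of a sphere contained in $\Delta$. Does~\eqref{eq:product} hold for $w\equiv1$?
\end{problem}

\paragraph{Prime complexes.} The lines used in Lemma~\ref{lm:normal} are special to graphs, and our proof of Theorem~\ref{th:irr} does not extend to higher dimensions.

\begin{problem}
What are the irreducible factors of $P_\Delta$ for $d\geq2$?
\end{problem}

\end{document}
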